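\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Ii}{\Gamma}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\LCT}{\operatorname{LCT}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\red}{\mathrm{red}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[A short proof of the ACC for algebraically integrable foliations]{A short proof of the ACC for lc thresholds for algebraically integrable foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reduce the ACC for lc thresholds and the global ACC for algebraically integrable foliations to the corresponding theorems for usual pairs. The reduction takes place on the normalized graph of a map inducing the foliation, and runs no minimal model program.
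\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec: intro}

All varieties in this paper are irreducible, quasi-projective, and defined over $\mathbb C$.

A foliation is algebraically integrable if its general leaves are given by the fibers of a rational map. Much of the birational geometry of pairs is now available for such foliations in every dimension (cf. \cite{ACSS21,CHLX23,LMX25}). One example is the following theorem of Das, Liu, and Mascharak \cite[Theorem 1.1]{DLM23}. The purpose of this paper is to give a short proof of it.

\begin{thm}[ACC for lc thresholds]\label{thm: acc}
For every positive integer $r$ and every DCC set $\Ii\subset[0,1]$, there is an ACC set $\Ii'=\Ii'(r,\Ii)$ with the following property.

Suppose that $(X,\Ff,B)$ is an lc foliated triple, $\Ff$ is algebraically integrable of rank $r$, $D\geq 0$ is an $\Rr$-Cartier $\Rr$-divisor on $X$, and the coefficients of $B$ and $D$ lie in $\Ii$. Then
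$$\lct(X,\Ff,B;D):=\sup\{t\geq 0\mid (X,\Ff,B+tD)\text{ is lc}\}\in\Ii'.$$
\end{thm}

The case $\Ff=T_X$ is the theorem of Hacon, M\textsuperscript{c}Kernan, and Xu \cite[Theorem 1.1]{HMX14}, and Y.-A. Chen \cite{Che22} treated arbitrary foliations in dimension $\leq 3$. Our proof gives an explicit $\Ii'$. Apart from the trivial values $0$ and $+\infty$, every threshold above is a limit of lc thresholds of usual pairs of dimension $\leq r+1$ with coefficients in $\Ii\cup\{1\}$.

The same argument proves the global statement \cite[Theorem 1.2]{DLM23}, which for $\Ff=T_X$ is \cite[Theorem 1.5]{HMX14}.

\begin{thm}[Global ACC]\label{thm: global acc}
For every positive integer $r$ and every DCC set $\Ii\subset[0,1]$, there is a finite set $\Ii_0=\Ii_0(r,\Ii)\subset\Ii$ with the following property.

Suppose that $(X,\Ff,B)$ is a projective lc foliated triple, $\Ff$ is algebraically integrable of rank $r$, and $K_\Ff+B\equiv 0$. Then the coefficients of $B$ lie in $\Ii_0$.
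\end{thm}

The proof in \cite{DLM23}, which is extended to generalized foliated quadruples in \cite{CHLX23}, first builds a foliated analogue of a dlt modification, called an ACSS modification. This requires toroidalization, the foliated cone theorem of \cite{ACSS21}, the existence of lc flips, and a termination theorem. A second minimal model program isolates a divisor computing the threshold, and the global ACC is applied on that divisor. The last step needs adjunction formulas with controlled coefficients, which rest on Bertini-type theorems for foliations and on the classification of foliated surface singularities.

We use none of these tools. They are replaced by the following property of the graph.

\begin{thm}[Discrepancies on the graph]\label{thm: graph}
Let $(X,\Ff,B)$ be a foliated triple such that $\Ff$ is induced by a dominant rational map $X\dashrightarrow Z$ to a projective variety. Let $Y$ be the normalization of the graph of this map. Then
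$$a(P,\Ff,B)\leq-\epsilon_\Ff(P)$$
for every prime divisor $P$ on $Y$ that is exceptional over $X$.
\end{thm}

Thus for an lc triple the graph extracts only lc places, so the only new coefficient on $Y$ is $1$. Since the foliation on $Y$ is induced by a morphism, adding a reduced vertical divisor turns the triple into a usual pair. We restrict this pair to the preimage of a general curve in $Z$ and apply \cite{HMX14}. Besides \cite{HMX14}, the inputs are resolution of singularities, flattening, the classical Bertini theorem, the effectivity of the classical different, and the Koll\'ar--Shokurov connectedness theorem.

Theorem \ref{thm: graph} has several predecessors. The basic example of a graph is the family of leaves. For this family, with $B=0$, Araujo and Druel showed that the discrepancies are non-positive (\cite[Section 3]{AD13}, \cite[3.10]{AD16}), and Druel studied the case of canonical singularities \cite[Section 4]{Dru21}. In the setting of \cite[Section 5]{CS23}, Cascini and Spicer showed that its non-invariant exceptional divisors have negative discrepancy. For lc triples, the closest work is that of Liu, Meng, and Xie \cite{LMX25}. Their core models are normalized graphs that extract only lc places, a property they inherit from ACSS modifications.

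Two further ideas are borrowed. The comparison of a foliated triple with a pair having a reduced vertical boundary is taken from \cite{ACSS21}. The device of enlarging a boundary until adjunction applies is familiar from the proofs of the foliated cone theorems \cite{Spi20,ACSS21}. Our contribution is the direct proof of Theorem \ref{thm: graph}, and its use to pass from rank $r$ to dimension $r+1$.

\medskip

\noindent\textit{Structure of the paper}. Section \ref{sec: prelim} fixes notation and states the results that we quote. Section \ref{sec: formulas} contains the formulas that we need for a foliation induced by a morphism. Theorem \ref{thm: graph} is proved in Section \ref{sec: graph}, and Theorems \ref{thm: acc} and \ref{thm: global acc} in Section \ref{sec: proof}.

\section{Preliminaries}\label{sec: prelim}

Our notation for pairs is that of \cite{KM98}. In particular, $a(E,Y,\Delta)$ is the discrepancy of $E$, so $(Y,\Delta)$ is lc when all these numbers are $\geq-1$.

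\subsection{Sets}

A subset of $\Rr\cup\{+\infty\}$ is an \emph{ACC} (resp. \emph{DCC}) set if it contains no infinite strictly increasing (resp. decreasing) sequence. For an $\Rr$-divisor $D$, we write $D\in\Ii$ if the non-zero coefficients of $D$ lie in $\Ii$.

\begin{defn}
For a positive integer $d$ and a set $\Ii\subset[0,1]$, let $\LCT(d,\Ii)$ be the set of numbers $\lct(V,\Delta;D)$, where $(V,\Delta)$ is an lc pair of dimension $\leq d$, $\Delta\in\Ii\cup\{1\}$, and $D\in\Ii$ is a non-zero $\Rr$-Cartier $\Rr$-divisor.
\end{defn}

\begin{thm}[{\cite[Theorems 1.1 and 1.5]{HMX14}}]\label{thm: hmx}
Let $d$ be a positive integer and $\Ii\subset[0,1]$ a DCC set.
\begin{enumerate}
\item $\LCT(d,\Ii)$ is an ACC set.
\item Only finitely many numbers occur as coefficients of $\Delta$, where $(V,\Delta)$ ranges over the projective lc pairs of dimension $d$ with $\Delta\in\Ii\cup\{1\}$ and $K_V+\Delta\equiv0$.
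\end{enumerate}
\end{thm}

\subsection{Foliations}

\begin{defn}[Foliations]
A \emph{foliation} on a normal variety $X$ is a saturated subsheaf $\Ff\subset T_X$ closed under the Lie bracket. It is \emph{induced by} a dominant rational map $\phi:X\dashrightarrow Z$ if it agrees with $\ker d\phi$ on a dense open set, and it is \emph{algebraically integrable} if such a map exists. On a normal birational model $W$ of $X$, we write $\Ff_W$ for the foliation that generically agrees with $\Ff$.

Let $r$ be the rank of $\Ff$. A rational $r$-form $\omega$ on $X$ that is non-zero on $\Ff$ gives a rational section of $(\det\Ff)^\vee$. The divisor of this section is a \emph{canonical divisor} $K_\Ff$. We use the same form to define $K_{\Ff_W}$. Note that $K_\Ff\geq0$ if $\omega$ is regular on the smooth locus of $X$.
\end{defn}

\begin{defn}[Singularities]
A \emph{foliated triple} $(X,\Ff,B)$ consists of a normal variety, a foliation on it, and an $\Rr$-divisor $B\geq0$ such that $K_\Ff+B$ is $\Rr$-Cartier. Let $\mu:W\to X$ be a projective birational morphism from a normal variety, and $E$ a prime divisor on $W$. We put
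$$a(E,\Ff,B):=\mult_E\bigl(K_{\Ff_W}-\mu^*(K_\Ff+B)\bigr).$$
This number does not depend on $\omega$ or on $W$. We put $\epsilon_\Ff(E):=0$ if $E$ is \emph{invariant}, that is, if $\Ff_W$ is tangent to $E$ at its general point, and $\epsilon_\Ff(E):=1$ otherwise. The triple is \emph{lc} if $a(E,\Ff,B)\geq-\epsilon_\Ff(E)$ for all $E$, and $E$ is an \emph{lc place} if equality holds.
\end{defn}

\subsection{Flattening}

Let $V\to Z$ be a dominant morphism of varieties. A prime divisor on $V$, or over $V$, is \emph{horizontal} if it dominates $Z$, and \emph{vertical} otherwise. The morphism is \emph{equidimensional} if all its non-empty fibers have dimension $\dim V-\dim Z$. In that case every vertical prime divisor on $V$ dominates a prime divisor on $Z$. The next statement is the flattening theorem, followed by a resolution of the base.

\begin{thm}[{\cite[I, Th\'eor\`eme 5.2.2]{RG71}}]\label{thm: flat}
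Let $V_i\to Z$ be finitely many dominant morphisms of varieties, with $Z$ projective. Then there is a birational morphism $Z'\to Z$ from a smooth projective variety such that the main component of each $V_i\times_ZZ'$ is flat, hence equidimensional, over $Z'$.
\end{thm}

\subsection{The different and connectedness}

Let $Y$ be a normal variety, $P$ a prime divisor on $Y$ with normalization $S$, and $\Theta\geq0$ a $\Qq$-divisor such that $P\not\subset\Supp\Theta$ and $K_Y+P+\Theta$ is $\Qq$-Cartier. Take a log resolution $\mu:W\to Y$ of $(Y,P+\Theta)$ and write
$$K_W+P_W+\Theta_W=\mu^*(K_Y+P+\Theta),$$
where $P_W$ is the strict transform of $P$. The \emph{different} $\Theta_S$ is the pushforward of $\Theta_W|_{P_W}$ to $S$. It is independent of $\mu$ and satisfies $(K_Y+P+\Theta)|_S\sim_\Qq K_S+\Theta_S$. The following two facts hold without any assumption on the singularities of $(Y,P+\Theta)$.

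\begin{thm}\label{thm: classical}
In this setting:
\begin{enumerate}
\item \textup{(\cite[Chapter 16]{Kol+92}, \cite[Section 4.1]{Kol13})} $\Theta_S\geq0$.
\item \textup{(\cite[Theorem 17.4]{Kol+92}, \cite[Theorem 5.48]{KM98})} Let $N$ be the union of the components of $P_W+\Theta_W$ with coefficient $\geq1$. Then $N\cap\mu^{-1}(y)$ is connected for every $y\in P$.
\end{enumerate}
\end{thm}

\section{Discrepancy and adjunction formulas}\label{sec: formulas}

In this section $f:Y\to Z$ is a dominant morphism from a normal variety to a smooth variety, and $\Ff$ is the foliation induced by $f$. The formulas below are essentially known (cf. \cite[2.9]{Dru17}, \cite[Section 3]{ACSS21}, \cite[Section 3]{CS23}). We prove them in the form we need, in which $Y$ may fail to be $\Qq$-factorial.

\subsection{Comparison with usual pairs}

If $K_\Ff$ and $K_Z$ are defined by the forms $\omega$ and $\theta$, we define $K_Y$ by $\omega\wedge f^*\theta$. The divisor
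$$R_f:=K_Y-f^*K_Z-K_\Ff$$
is then independent of $\omega$ and $\theta$.

\begin{lem}\label{lem: local}
Let $E$ be a prime divisor on $Y$.
\begin{enumerate}
\item If $E$ is horizontal, then $\epsilon_\Ff(E)=1$ and $\mult_ER_f=0$.
\item If $E$ dominates a prime divisor $T\subset Z$, then $\epsilon_\Ff(E)=0$ and $\mult_ER_f=\mult_Ef^*T-1$. Moreover, near a general point $y\in E$, $\Ff$ is a subbundle of $T_Y$, and its fiber at $y$ is $\ker d(f|_E)_y$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $n:=\dim Y$, $q:=\dim Z$, and let $y\in E$ be general. Both $Y$ and $E$ are smooth at $y$, and $E\to Z$ (resp. $E\to T$) is a submersion at $y$. Hence there are analytic coordinates $y_i$ at $y$ and $z_j$ at $f(y)$ such that
\begin{align*}
f&=(y_1,y_2,\dots,y_q),& E&=(y_n=0),\quad n>q, &&\text{in case (1)},\\
f&=(y_1^m,y_2,\dots,y_q),& E&=(y_1=0),\quad T=(z_1=0), &&\text{in case (2)}.
\end{align*}
Being saturated, $\Ff$ is spanned by $\partial/\partial y_{q+1},\dots,\partial/\partial y_n$ in both cases. All the assertions follow on taking $\omega=dy_{q+1}\wedge\dots\wedge dy_n$ and $\theta=dz_1\wedge\dots\wedge dz_q$.
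\end{proof}

In particular $R_f$ is vertical, so $f(\Supp R_f)$ is contained in some reduced divisor on $Z$.

\begin{lem}\label{lem: compare}
Assume that $f$ is equidimensional. Let $\Sigma$ be a reduced divisor on $Z$ containing $f(\Supp R_f)$, and let $G:=(f^*\Sigma)_\red$. Then
\begin{equation}\label{eq: canonical}
K_Y+G=K_\Ff+f^*(K_Z+\Sigma).
\end{equation}
Let $(Y,\Ff,\Delta)$ be a foliated triple, and $E$ a prime divisor over $Y$ that dominates $Z$ or a prime divisor $T\subset Z$. Then
$$a(E,Y,\Delta+G)+1\geq a(E,\Ff,\Delta)+\epsilon_\Ff(E),$$
with equality if $E$ is horizontal or $T\subset\Sigma$.
\end{lem}
\begin{proof}
Lemma \ref{lem: local} gives $R_f=f^*\Sigma-G$, which is \eqref{eq: canonical}. Let $W\to Y$ be a resolution on which $E$ is a divisor, and $h:W\to Z$ the induced morphism. Pulling back \eqref{eq: canonical} after adding $\Delta$, we get
$$a(E,Y,\Delta+G)=a(E,\Ff,\Delta)+\mult_E(R_h-h^*\Sigma).$$
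Now apply Lemma \ref{lem: local} to $h$. If $E$ is horizontal, the last term is $0$ and $\epsilon_\Ff(E)=1$. Otherwise $\epsilon_\Ff(E)=0$, and the last term is $-1$ if $T\subset\Sigma$ and non-negative if $T\not\subset\Sigma$.
\end{proof}

\subsection{Adjunction to horizontal divisors}

We need only the sign of the correction term in the adjunction formula.

\begin{prop}\label{prop: adjunction}
Let $P$ be a horizontal prime divisor on $Y$ with normalization $S$. Assume that $f$ and the induced morphism $g:S\to Z$ are equidimensional, and let $\Ff_S$ be the foliation induced by $g$. Let $\Delta\geq0$ be a $\Qq$-divisor such that $P\not\subset\Supp\Delta$ and $K_\Ff+P+\Delta$ is $\Qq$-Cartier. Then
$$(K_\Ff+P+\Delta)|_S\sim_\Qq K_{\Ff_S}+\Delta_S\quad\text{for some $\Qq$-divisor }\Delta_S\geq0.$$
\end{prop}
\begin{proof}
Choose a reduced divisor $\Sigma$ on $Z$ containing $f(\Supp R_f)$ and $g(\Supp R_g)$. Put $G:=(f^*\Sigma)_\red$, $G_S:=(g^*\Sigma)_\red$, and $\Theta:=\Delta+G$. By \eqref{eq: canonical}, $K_Y+P+\Theta$ is $\Qq$-Cartier, so the different $\Theta_S$ is defined. Applying \eqref{eq: canonical} to $f$ and then to $g$ gives
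$$(K_\Ff+P+\Delta)|_S\sim_\Qq K_S+\Theta_S-g^*(K_Z+\Sigma)\sim_\Qq K_{\Ff_S}+\Theta_S-G_S.$$
Since $\Theta_S\geq0$ by Theorem \ref{thm: classical}(1), it remains to show that $\mult_Q\Theta_S\geq1$ for each component $Q$ of $G_S$.

Suppose that $\mult_Q\Theta_S<1$. The image of $Q$ in $Y$ lies in a component $G_0$ of $G$. We use the notation of Theorem \ref{thm: classical}, choosing $W$ so that $P_W$ is disjoint from the strict transform $G_{0,W}$ of $G_0$. Let $w$ be a general point of the strict transform of $Q$ in $P_W$, and let $y:=\mu(w)\in G_0$.

At most one component of $\Theta_W$ passes through $w$, and its coefficient is $\mult_Q\Theta_S<1$. So $N$ coincides with $P_W$ near $w$. As $P_W\to S$ is an isomorphism near $w$ and $S\to Y$ is finite, $w$ is an isolated point of $N\cap\mu^{-1}(y)$. This set also contains a point of $G_{0,W}$, and $w\notin G_{0,W}$. This contradicts Theorem \ref{thm: classical}(2).
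\end{proof}

\section{Graph models}\label{sec: graph}

\subsection{Equidimensional graph models}

\begin{defn}
Let $X$ be a normal variety and $\Ff$ the foliation induced by a dominant rational map $X\dashrightarrow Z$, where $Z$ is projective. The \emph{graph model} over $Z$ is the normalization $Y$ of the closure of the graph in $X\times Z$, with its projections
$$X\xleftarrow{\ \pi\ }Y\xrightarrow{\ f\ }Z.$$
Thus $\pi$ is projective and birational, $\Ff_Y$ is induced by $f$, and $(\pi,f):Y\to X\times Z$ is finite. We call the model \emph{equidimensional} if $Z$ is smooth, and if $Y$ and all horizontal $\pi$-exceptional prime divisors are equidimensional over $Z$.
\end{defn}

Every algebraically integrable foliation has a graph model, since the target of a rational map may be compactified.

\begin{lem}\label{lem: good model}
Let $Y$ be a graph model over $Z$, and $E$ a prime divisor over $X$. Then there is a projective birational morphism $Z'\to Z$ such that the graph model $Y'$ over $Z'$ is equidimensional, and $E$ dominates $Z'$ or a prime divisor on $Z'$. The morphism $Y'\to X$ factors through $Y$.
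\end{lem}
\begin{proof}
Let $P_1,\dots,P_k$ be the horizontal exceptional divisors of $Y\to X$, and let $W\to Y$ be a resolution on which $E$ is a divisor. Apply Theorem \ref{thm: flat} to $Y,P_1,\dots,P_k,W$.

The main component of $Y\times_ZZ'$ is finite over $X\times Z'$ and birational to $X$, so its normalization is $Y'$. Hence $Y'$ maps to $Y$ and is equidimensional over $Z'$. The morphism $Y'\to Y$ is an isomorphism over a dense open subset of $Z$. So the horizontal exceptional divisors of $Y'\to X$ are the strict transforms of the $P_i$. They are finite over the main components of the $P_i\times_ZZ'$, hence equidimensional over $Z'$. Finally, $E$ is a divisor on the normalized main component of $W\times_ZZ'$, which is also equidimensional over $Z'$.
\end{proof}

\subsection{Exceptional divisors of graph models}

\begin{proof}[Proof of Theorem \ref{thm: graph}]
An exceptional divisor on $Y$ remains a divisor on any higher model, so by Lemma \ref{lem: good model} we may assume that the graph model is equidimensional. The statement is local on $X$, so we may assume that $X$ is affine. The divisors $B'\geq0$ supported on $\Supp B$ for which $K_\Ff+B'$ is $\Rr$-Cartier form a rational polyhedron, on which each discrepancy is an affine function. So we may also assume that $B$ is a $\Qq$-divisor. Write
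$$K_{\Ff_Y}+B_Y=\pi^*(K_\Ff+B).$$
By Lemma \ref{lem: local}, we must show that an exceptional divisor has coefficient $\geq0$ in $B_Y$ if it is vertical, and $\geq1$ if it is horizontal.

Both cases rely on the following observation. Let $P$ be a prime divisor on $Y$ and $y\in P$ a general point. The finite morphism $P\to X\times Z$ is an immersion at $y$, so $d\pi$ is injective on $\Lambda:=\ker d(f|_P)_y$. Since $X$ is affine, it follows that:
\begin{itemize}
\item[$(\dagger)$] there are regular functions $x_1,\dots,x_e$ on $X$, where $e=\dim\Lambda$, such that the pullback of $dx_1\wedge\dots\wedge dx_e$ is non-zero on $\Lambda$.
\end{itemize}
When $e=0$, this form is the constant $1$.

\medskip

\noindent\textbf{Step 1. Vertical divisors.} Let $P$ be a vertical prime divisor on $Y$. By Lemma \ref{lem: local}(2), $\Lambda$ is the fiber of $\Ff_Y$ at $y$. So we may use the form in $(\dagger)$ to define $K_\Ff$ and $K_{\Ff_Y}$. Then $K_\Ff\geq0$ and $\mult_PK_{\Ff_Y}=0$, hence
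$$\mult_PB_Y=\mult_P\pi^*(K_\Ff+B)\geq0.$$

\medskip

\noindent\textbf{Step 2. Horizontal divisors.} Let $P_1,\dots,P_k$ be the horizontal exceptional divisors and $b_i:=\mult_{P_i}B_Y$. Suppose that some $b_i<1$. Let $A\geq0$ be an ample Cartier divisor on $Z$. Choose a Cartier divisor $H$ on $X$ with
$$\pi^*H\geq f^*A+P_1+\dots+P_k.$$
For example, take the divisor of a high power of a non-zero regular function that vanishes on the image in $X$ of the right-hand side. Put
$$\lambda:=\max_i\frac{1-b_i}{\mult_{P_i}\pi^*H}\in\Qq_{>0},$$
and let $P$ be one of the $P_i$ attaining the maximum.

Consider the divisor $B_Y+\lambda(\pi^*H-f^*A)$. Since $f^*A$ is vertical, this divisor has coefficient $\geq1$ along each $P_i$, and coefficient exactly $1$ along $P$. Its other coefficients are non-negative, by Step 1 and because $B\geq0$. So it equals $P+\Delta$ with $\Delta\geq0$ and $P\not\subset\Supp\Delta$, and
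\begin{equation}\label{eq: negative}
K_{\Ff_Y}+P+\Delta=\pi^*(K_\Ff+B+\lambda H)-\lambda f^*A.
\end{equation}

Let $S$ be the normalization of $P$, and $\Ff_S$ the foliation induced by $S\to Z$. The form in $(\dagger)$ pulls back to a regular form on $S$ that is non-zero on $\Ff_S$, so we may take $K_{\Ff_S}\geq0$. By Proposition \ref{prop: adjunction},
$$(K_{\Ff_Y}+P+\Delta)|_S\sim_\Qq M$$
for some effective $\Qq$-Cartier $\Qq$-divisor $M$ on $S$.

Since $P$ is exceptional, $S$ is covered by projective curves that are contracted in $X$. Choose such a curve $\ell\not\subset\Supp M$, so that $M\cdot\ell\geq0$. As $S\to X\times Z$ is finite, $\ell$ is not contracted in $Z$. Thus \eqref{eq: negative} gives $M\cdot\ell=-\lambda\,(f^*A)|_S\cdot\ell<0$, a contradiction.
\end{proof}

\begin{cor}\label{cor: coefficients}
Let $(X,\Ff,B)$ be an lc foliated triple with $\Ff$ algebraically integrable, and let $\pi:Y\to X$ be an equidimensional graph model. Write $K_{\Ff_Y}+B_Y=\pi^*(K_\Ff+B)$.
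\begin{enumerate}
\item $B_Y=\pi^{-1}_*B+\sum_P\epsilon_\Ff(P)P$, where $P$ runs over the $\pi$-exceptional prime divisors. All components of $B_Y$ are horizontal.
\item If $D\geq0$ is $\Rr$-Cartier and $(X,\Ff,B+tD)$ is lc for some $t>0$, then $\pi^*D=\pi^{-1}_*D$.
\end{enumerate}
\end{cor}
\begin{proof}
Theorem \ref{thm: graph} and log canonicity give $a(P,\Ff,B)=-\epsilon_\Ff(P)$ for each exceptional $P$. This is the formula in (1). A component $P$ of $B_Y$ satisfies $0<\mult_PB_Y\leq\epsilon_\Ff(P)$, so it is horizontal by Lemma \ref{lem: local}. In (2), each exceptional $P$ satisfies
$$-\epsilon_\Ff(P)\leq a(P,\Ff,B+tD)=-\epsilon_\Ff(P)-t\mult_P\pi^*D,$$
so $\mult_P\pi^*D=0$.
\end{proof}

\section{Proof of the main theorems}\label{sec: proof}

\begin{proof}[Proof of Theorem \ref{thm: global acc}]
Take an equidimensional graph model $Y$ over $Z$, with $B_Y$ as in Corollary \ref{cor: coefficients} and $G$ as in Lemma \ref{lem: compare}. A general fiber $V$ of $Y\to Z$ is normal, projective, of pure dimension $r$, and disjoint from $G$. Put $B_V:=B_Y|_V$.

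By Lemma \ref{lem: compare}, $a(E,Y,B_Y+G)\geq-1$ for every horizontal $E$, so $(V,B_V)$ is lc. By \eqref{eq: canonical}, $K_V+B_V\equiv0$. By Corollary \ref{cor: coefficients}(1) and generic smoothness, $B_V\in\Ii\cup\{1\}$ and every coefficient of $B$ occurs in $B_V$. We conclude by applying Theorem \ref{thm: hmx}(2) to the connected components of $V$.
\end{proof}

An lc threshold need not be visible on a general fiber, so in the next proof we work over a general curve instead.

\begin{proof}[Proof of Theorem \ref{thm: acc}]
Put $L:=\LCT(r+1,\Ii)$ and
$$\Ii':=\{0,+\infty\}\cup\{t\in\Rr_{>0}\mid L\cap[t,t')\neq\emptyset\text{ for all }t'>t\}.$$
A strictly increasing sequence $t_i$ of positive real numbers in $\Ii'$ would give a strictly increasing sequence $s_i\in L\cap[t_i,t_{i+1})$. So $\Ii'$ is an ACC set by Theorem \ref{thm: hmx}(1).

Let $t:=\lct(X,\Ff,B;D)$. We may assume that $0<t<+\infty$. We fix $t'>t$ and show that $L$ meets $[t,t')$. Each $a(E,\Ff,B+sD)$ is an affine function of $s$, so $(X,\Ff,B+tD)$ is lc. On the other hand, there is a prime divisor $E$ over $X$ with
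$$a(E,\Ff,B+t'D)<-\epsilon_\Ff(E).$$

\medskip

\noindent\textbf{Step 1. Passing to a usual pair.} By Lemma \ref{lem: good model}, there is an equidimensional graph model $X\xleftarrow{\pi}Y\xrightarrow{f}Z$ such that $E$ dominates $Z$ or a prime divisor $T\subset Z$. Choose $\Sigma$ and $G$ as in Lemma \ref{lem: compare}, with $T\subset\Sigma$ in the second case. Write $K_{\Ff_Y}+B_Y=\pi^*(K_\Ff+B)$ and $D_Y:=\pi^*D$. Since $G$ is reduced and vertical, Corollary \ref{cor: coefficients} gives
$$B_Y+G\in\Ii\cup\{1\}\quad\text{and}\quad D_Y\in\Ii.$$
By \eqref{eq: canonical}, $K_Y+B_Y+G$ is $\Rr$-Cartier. Let $\mu:W\to Y$ be a log resolution of $(Y,\Supp(B_Y+G+D_Y))$ on which $E$ is a divisor, and write
$$K_W+\Delta_W(s)=\mu^*(K_Y+B_Y+G+sD_Y).$$
The divisors $\Delta_W(s)$ are supported on a fixed simple normal crossing divisor $\Xi$. The triples $(Y,\Ff_Y,B_Y+sD_Y)$ and $(X,\Ff,B+sD)$ have the same discrepancies, so Lemma \ref{lem: compare} shows that:
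\begin{itemize}
\item[(i)] every component of $\Xi$ whose image in $Z$ has codimension $\leq1$ has coefficient $\leq1$ in $\Delta_W(t)$, and
\item[(ii)] $E$ has coefficient $>1$ in $\Delta_W(t')$.
\end{itemize}

\medskip

\noindent\textbf{Step 2. Cutting down the base.} If $\dim Z\leq1$, let $C:=Z$. Otherwise let $C\subset Z$ be the intersection of $\dim Z-1$ general hyperplane sections. Put $V:=f^{-1}(C)$ and $W_C:=\mu^{-1}(V)$. Both are cut out by general members of base-point-free linear systems. By Bertini's theorem, $V$ is normal of pure dimension $r+\dim C\leq r+1$, the morphism $W_C\to V$ is a resolution, $\Xi|_{W_C}$ is a simple normal crossing divisor, and $\Supp(B_Y+G+D_Y)$ restricts to a reduced divisor on $V$. Therefore
$$\Delta_V:=(B_Y+G)|_V\in\Ii\cup\{1\},\qquad D_V:=D_Y|_V\in\Ii.$$
The divisors $K_V+\Delta_V$ and $D_V$ are $\Rr$-Cartier, and by adjunction
$$K_{W_C}+\Delta_W(s)|_{W_C}=(\mu|_{W_C})^*(K_V+\Delta_V+sD_V).$$

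Since $C$ is general, $W_C$ misses each component of $\Xi$ whose image in $Z$ has codimension $\geq2$. So $(V,\Delta_V+tD_V)$ is lc by (i). The image of $E$ contains a dense open subset of $Z$ or of $T$, and the general complete intersection $C$ meets this subset. So $W_C$ meets $E$, and by (ii) there is a connected component $V_0$ of $V$ on which $(V,\Delta_V+t'D_V)$ is not lc. Hence
$$\lct(V_0,\Delta_V|_{V_0};D_V|_{V_0})\in L\cap[t,t').$$
As $t'>t$ was arbitrary, $t\in\Ii'$.
\end{proof}

\begin{thebibliography}{CHLX23}

\bibitem[ACSS21]{ACSS21} F. Ambro, P. Cascini, V. V. Shokurov, and C. Spicer, \textit{Positivity of the moduli part}, arXiv:2111.00423.

\bibitem[AD13]{AD13} C. Araujo and S. Druel, \textit{On Fano foliations}, Adv. Math. \textbf{238} (2013), 70--118.

\bibitem[AD16]{AD16} C. Araujo and S. Druel, \textit{On Fano foliations 2}, in: Foliation theory in algebraic geometry, Springer, 2016; arXiv:1404.4628.

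\bibitem[CS23]{CS23} P. Cascini and C. Spicer, \textit{Foliation adjunction}, arXiv:2309.10697.

\bibitem[CHLX23]{CHLX23} G. Chen, J. Han, J. Liu, and L. Xie, \textit{Minimal model program for algebraically integrable foliations and generalized pairs}, arXiv:2309.15823.

\bibitem[Che22]{Che22} Y.-A. Chen, \textit{ACC for foliated log canonical thresholds}, arXiv:2202.11346.

\bibitem[DLM23]{DLM23} O. Das, J. Liu, and R. Mascharak, \textit{ACC for lc thresholds for algebraically integrable foliations}, arXiv:2307.07157.

\bibitem[Dru17]{Dru17} S. Druel, \textit{On foliations with nef anti-canonical bundle}, Trans. Amer. Math. Soc. \textbf{369} (2017), 7765--7787.

\bibitem[Dru21]{Dru21} S. Druel, \textit{Codimension 1 foliations with numerically trivial canonical class on singular spaces}, Duke Math. J. \textbf{170} (2021), 95--203.

\bibitem[HMX14]{HMX14} C. D. Hacon, J. M\textsuperscript{c}Kernan, and C. Xu, \textit{ACC for log canonical thresholds}, Ann. of Math. \textbf{180} (2014), 523--571.

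\bibitem[Kol13]{Kol13} J. Koll\'ar, \textit{Singularities of the minimal model program}, Cambridge Tracts in Math. \textbf{200}, Cambridge Univ. Press, 2013.

\bibitem[Kol+92]{Kol+92} J. Koll\'ar et al., \textit{Flips and abundance for algebraic threefolds}, Ast\'erisque \textbf{211} (1992).

\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \textit{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. \textbf{134}, Cambridge Univ. Press, 1998.

\bibitem[LMX25]{LMX25} J. Liu, F. Meng, and L. Xie, \textit{Minimal model program for algebraically integrable foliations on klt varieties}, Compos. Math. \textbf{161} (2025), 3213--3276.

\bibitem[RG71]{RG71} M. Raynaud and L. Gruson, \textit{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.

\bibitem[Spi20]{Spi20} C. Spicer, \textit{Higher-dimensional foliated Mori theory}, Compos. Math. \textbf{156} (2020), 1--38.

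\end{thebibliography}

\end{document}
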